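# Very large solutions for the fractional Laplacian: a short proof and the sharp hypothesis

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abatangelo stated an existence theorem, with a blow-up bound, for solutions of $(-\Delta)^su+f(u)=0$ that explode faster than $\operatorname{dist}(\cdot,\partial\Omega)^{s-1}$. Chowdhury, Vondraček and Wagner found a gap in the proof and repaired it under a stronger hypothesis. We give a short proof of the repaired theorem, which constructs no supersolution and quotes only linear theory. We also show that the original statement is false. For uniformly subcritical $f$, a solution exists if and only if $\int^\infty f^{-1/(1+2s)}<\infty$, and a solution with the stated bound exists if and only if the stronger hypothesis holds.

## 1. Introduction

Let $0<s<1$ and $N\ge1$. Let $\Omega\subset\mathbb R^N$ be a bounded $C^2$ domain of diameter $D$, and set $d(x)=\operatorname{dist}(x,\partial\Omega)$ on $\mathbb R^N$. Write
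$$Lu(x)=(-\Delta)^su(x)=\mathcal A\ \mathrm{PV}\!\int_{\mathbb R^N}\frac{u(x)-u(y)}{|x-y|^{N+2s}}\,dy .$$
Throughout, $f\in C^1([0,\infty))$ is increasing, $f(0)=0$, and for some $0<m<M$,
$$1+m\le tf'(t)/f(t)\le 1+M\qquad(t>0).\tag{A}$$
Put
$$F(t)=\int_0^tf,\qquad \phi(t)=\int_t^\infty F^{-1/2},\qquad p=\frac{1+s}{1-s},\qquad E(t)=\int_t^\infty f(\tau)\,\tau^{-1-p}\,d\tau ,$$
and note that $1+p=2/(1-s)$. We study the problem
$$Lu+f(u)=0\ \text{ in }\Omega,\qquad u=0\ \text{ outside }\Omega,\qquad d^{1-s}u\to+\infty\ \text{ at }\partial\Omega, \tag{P}$$
and the bound
$$\phi(u)\ge c\,d^s\ \text{ in }\Omega,\quad\text{for some }c>0. \tag{B}$$

A *solution* is a nonnegative $u\in L^1(\mathbb R^N)\cap C(\Omega)$ that satisfies the equation at every point of $\Omega$. By (L1) below, this includes every nonnegative integrable distributional solution that is locally bounded in $\Omega$. Local boundedness is automatic under (B).

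We use five conditions on $f$:

- **(I)** $\int_1^\infty\phi^{1/s}<\infty$.
- **(I′)** $\int_t^\infty\phi^{1/s}\le C\,t\,\phi(t)^{1/s}$ for $t\ge1$.
- **(E)** $E(1)<\infty$.
- **(E′)** $E(t)\le Cf(t)\,t^{-p}$ for $t\ge1$ (uniform subcriticality).
- **(KO)** $\int_1^\infty f^{-1/(1+2s)}<\infty$.

For $f(t)=t^\gamma$, each of (I), (I′) and (KO) means $\gamma>1+2s$, and each of (E) and (E′) means $\gamma<p$.

### Previous results

Power nonlinearities were treated by Felmer and Quaas [11], by Chen, Felmer and Quaas [7], and in a ball by Ben Chrouda and Ben Fredj [3]. The main theorem of Abatangelo [2] is the following.

> **Statement in [2].** Under (A), (I) and (E), problem (P) has a solution satisfying (B).

Chowdhury, Vondraček and Wagner [10, §3] observed a sign error in the construction of the supersolution in [2]. They replaced (I) by (I′) and extended the result to subordinate Laplacians in dimension $N\ge2$.

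Both papers prove the barrier inequality $LU\ge-Cf(U)$ near $\partial\Omega$ for $U=\phi^{-1}(d^s)$. They estimate second derivatives of $U$, split $\Omega$ into three regions, and compute in boundary normal coordinates. They then correct $U$ with the torsion function. Their approximating solutions come from a separate semilinear theory with singular boundary traces [1, 4].

### Results

**Theorem 1.** *Assume (A) and (E).*

*(a) If (I′) holds, then (P) has a solution satisfying (B).*

*(b) If (KO) holds, then (P) has a solution satisfying $u\le Cf^{-1}(d^{-1-2s})$.*

**Theorem 2.** *Assume (A) and (E′). If (P) has a solution, then (KO) holds. If it has a solution satisfying (B), then (I′) holds.*

**Corollary 3.** *Let $f(t)=t^{1+2s}\log^\alpha(1+t)$ with $\alpha>2s$. Then (A), (I) and (E) hold, but no solution of (P) satisfies (B). Moreover, (P) has a solution if and only if $\alpha>1+2s$.*

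This $f$ is one of the examples in [2]. So **the statement in [2] is false as printed**, and I do not prove it verbatim. Theorem 1(a) is the repaired statement, and it has full strength in two senses.

- It covers every $f$ in that statement for which the barrier inequality of [2] is true (Remark 8).
- Under (E′), it covers every $f$ for which the conclusion of [2] is true.

I leave the statement undecided only when (I′) and (E′) both fail. That requires $\liminf tf'/f\le1+2s$ and $\limsup tf'/f\ge p$ at infinity, so it cannot happen if $tf'/f$ has a limit.

**What is new.** Theorem 1(a) is known [2, 10], and the contribution is its proof. The whole supersolution construction is replaced by touching the solution with one paraboloid (Lemma 5). Neither $d$ nor the blow-up profile is differentiated, and the only geometry in that step is the volume of a boundary strip. The same volume bound yields the approximating solutions, so no semilinear result is quoted.

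To my knowledge, Theorem 1(b), Theorem 2 and Corollary 3 are new. Section 5 gives the corresponding results for the second theorem of [2], on exterior data.

**Borrowed ideas.** The monotone approximation is that of [2]. The fixed-point step is standard; compare [4]. Touching from above and bounding the tail is a device from nonlocal regularity theory [6]. Lemma 6 adapts the proof of the half Harnack inequality in [14, Theorem 2.2].

## 2. Preliminaries

The symbols $\lesssim$, $\gtrsim$ and $\asymp$ denote inequalities up to positive constants.

### Linear facts

We quote three classical facts.

**(L1) Interior regularity** ([15, Propositions 2.8, 2.9], localized in [13, §2]). Let $v\in L^1(\mathbb R^N)$ satisfy $Lv=q$ in distributions in a ball $B$, with $v$ and $q$ bounded in $B$. On each smaller concentric ball,
$$\|v\|_{C^s}\lesssim\|v\|_{L^1(\mathbb R^N)}+\|v\|_{L^\infty(B)}+\|q\|_{L^\infty(B)}.$$
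If $q$ is Hölder continuous, then $v\in C^{2s+\varepsilon}_{\rm loc}(B)$ for some $\varepsilon>0$, and $Lv=q$ pointwise. We always take continuous representatives.

**(L2) Green function** ([8, 12]). The Green function of $\Omega$ satisfies
$$0\le G(x,y)\lesssim (d(x)d(y))^a\,|x-y|^{2s-2a-N}\qquad\text{for }a=s\text{ and }a=s/2 .$$
For $q\ge0$, let $G[q]=\int_\Omega G(\cdot,y)q(y)\,dy$, extended by zero outside $\Omega$. If $G[q]$ is integrable, then $LG[q]=q$ in distributions in $\Omega$. The case $a=s/2$ gives $G[1]\lesssim d^{s/2}$.

**(L3) A singular harmonic function** ([9]; see also [1]). There is a function $h$, smooth in $\Omega$ and zero outside, with $Lh=0$ and $h\asymp d^{s-1}$ in $\Omega$. It is the integral of the Martin kernel over $\partial\Omega$.

For $N\ge2$, the bound with $a=s/2$ is the geometric mean of the usual bounds with $a=0$ and $a=s$. For $N=1$ and $\Omega=(-1,1)$, take $h=(1-x^2)^{s-1}$, and insert $(1+t)^{-1/2}\le t^{a-s}$ in the formula [5]
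$$G(x,y)=\kappa|x-y|^{2s-1}\int_0^{(1-x^2)(1-y^2)/|x-y|^2}t^{s-1}(1+t)^{-1/2}\,dt .$$

### Comparison

Extend $f$ by zero to negative arguments. Let $u,v$ be continuous in $\Omega$, with $v\le u$ outside $\Omega$ and $\limsup_{x\to\partial\Omega}(v-u)\le0$. Suppose that $Lv+f(v)\le Lu+f(u)$ wherever $v>u$. Then $v\le u$.

Otherwise $v-u$ would have a positive global maximum in $\Omega$. At that point $L(v-u)>0$ and $f(v)\ge f(u)$, a contradiction.

### The nonlinearity

Integrating (A) gives
$$\lambda^{1+m}f(t)\le f(\lambda t)\le\lambda^{1+M}f(t)\qquad(\lambda\ge1).\tag{1}$$
Hence $F(t)\asymp tf(t)$ and $\phi(t)=t\int_1^\infty F(\lambda t)^{-1/2}d\lambda\asymp\sqrt{t/f(t)}$. Define
$$\omega(r)=\phi^{-1}(r^s),\qquad\text{so that}\qquad r^{2s}f(\omega(r))\asymp\omega(r).$$
If $t=\lambda\omega(r)$ with $\lambda>0$, then $r^{2s}f(t)/t$ lies between constant multiples of $\lambda^m$ and $\lambda^M$. Therefore
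$$t\lesssim\omega(r)\iff r^{2s}f(t)\lesssim t,\qquad\qquad t\gtrsim\omega(r)\iff r^{2s}f(t)\gtrsim t.\tag{2}$$
In particular, (B) is equivalent to $u\lesssim\omega(d)$.

### Boundary strips

**Lemma 4.** *Let $q\ge0$ be nonincreasing on $(0,\infty)$, and let $a,b\ge0$. Then $\int_\Omega q(d)\lesssim\int_0^Dq$, and*
$$\int_{|y-x|\ge r}\frac{d(y)^a\,q(d(y))}{|x-y|^{N+b}}\,dy\lesssim r^{-1-b}\int_0^\infty t^aq(t)\,dt ,$$
*with constants independent of $q$, $x\in\mathbb R^N$ and $r>0$.*

*Proof.* The boundary lies in finitely many Lipschitz graphs, so Fubini's theorem gives
$$|\{d\le t\}\cap B_R(x)|\lesssim tR^{N-1}\qquad(t,R>0).$$
By the layer-cake formula, it suffices to treat $q=\mathbf 1_{(0,t)}$ and $q=\mathbf 1_{(0,t]}$. The first claim is then immediate. For the second, sum over the annuli $2^jr\le|y-x|<2^{j+1}r$ to obtain $C\sum_{j\ge0}t^{1+a}(2^jr)^{-1-b}$. ∎

## 3. Proof of Theorem 1

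Call a positive nonincreasing function $w$ on $(0,\infty)$ *admissible* if
$$\int_0^rw\lesssim r^{1+2s}f(w(r))\qquad(0<r\le D).\tag{3}$$
We show that, under (E), every admissible $w$ yields a solution with $u\lesssim w(d)$.

### Step 1. The a priori bound

**Lemma 5.** *Let $w$ be admissible. Let $u$ be a solution of $Lu+f(u)=0$ in $\Omega$ that vanishes outside $\Omega$. If $K=\sup_\Omega u/w(d)$ is finite, then $K\le C$, with $C$ independent of $u$.*

*Proof.* Assume $K\ge2$. Choose $x_0\in\Omega$ with $u(x_0)\ge\frac K2w(r)$, where $r=d(x_0)$. Put $W=\frac1r\int_0^rw$. By monotonicity, $w(r)\le W$ and $w(r/2)\le2W$. Hence $u\le2KW$ on $\overline B_{r/2}(x_0)$.

On this ball, the function
$$u(y)-32KW|y-x_0|^2/r^2$$
is positive at $x_0$ and nonpositive for $|y-x_0|\ge r/4$. So it attains its maximum at some $x\in B_{r/4}(x_0)$. There $u(x)\ge u(x_0)$, and
$$u(x+z)+u(x-z)-2u(x)\le64KW|z|^2/r^2\qquad(|z|<r/4).$$
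Consequently,
$$f(u(x))=-Lu(x)\lesssim KWr^{-2s}+\int_{|y-x|\ge r/4}\frac{u(y)\,dy}{|x-y|^{N+2s}}\lesssim KWr^{-2s}.\tag{4}$$
The last step uses $u\le K\,(w\mathbf 1_{(0,r)})(d)+KW$ and Lemma 4 with $a=0$, $b=2s$. Now (1), (4) and (3) give
$$(K/2)^{1+m}f(w(r))\le f(u(x))\lesssim Kf(w(r)).$$
Thus $K^m\lesssim1$. ∎

### Step 2. A Green estimate

Let $q\ge0$ be nonincreasing, $x\in\Omega$ and $r=d(x)$. Inside $B_{r/2}(x)$, use (L2) with $a=s/2$. Outside it, use (L2) with $a=s$ and Lemma 4. This gives
$$G[q(d)](x)\lesssim r^{2s}q(r/2)+r^{s-1}\int_0^\infty t^sq(t)\,dt\lesssim h(x)\int_0^\infty t^sq(t)\,dt .$$

For $\Lambda>0$, let $f_\Lambda=f\mathbf 1_{(\Lambda,\infty)}$. Choose $C_0$ with $h\le C_0d^{s-1}$, take $q(t)=f_\Lambda(kC_0t^{s-1})$, and substitute $\tau=kC_0t^{s-1}$. We obtain
$$G[f_\Lambda(kh)]\le C\,k^pE(\Lambda)\,h\qquad\text{for all }k,\Lambda>0.\tag{5}$$
Set $R_k=G[f(kh)]$. Then $R_k\le Ck^pE(\Lambda)h+f(\Lambda)G[1]$. Since $G[1]$ is bounded and $E(\Lambda)\to0$ as $\Lambda\to\infty$,
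$$R_k\le C_kh\ \text{ in }\Omega,\qquad R_k/h\to0\ \text{ at }\partial\Omega.\tag{6}$$

### Step 3. Approximating solutions

For $k\in\mathbb N$, the map $Tv=kh-G[f(v)]$ sends the closed convex set
$$\{v\in L^1(\Omega):\ kh-R_k\le v\le kh\}$$
into itself, because $0\le f(v)\le f(kh)$. It is continuous, by dominated convergence along a.e. convergent subsequences. The functions $G[f(v)]$ are dominated by $R_k\in L^1$ and are locally equicontinuous by (L1). So the image of $T$ is relatively compact in $L^1(\Omega)$.

Schauder's theorem gives a fixed point $u_k$, which we extend by zero. By (L1), $u_k$ is locally Hölder continuous, hence so is $f(u_k)$. By (L1) again, $Lu_k+f(u_k)=0$ pointwise. By (6), $u_k/h\to k$ at $\partial\Omega$. Comparison gives $0\le u_1\le u_2\le\cdots$.

### Step 4. The limit

Let $w$ be admissible. For $t\ge w(D)$ we have $f(t)t^{-p}\le pE(t)\le pE(w(D))$. So (3) gives
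$$w(r)\lesssim r^{2s}f(w(r))\lesssim r^{2s}w(r)^p\qquad(0<r\le D).$$
Since $p-1=2s/(1-s)$, this says that $w(r)\gtrsim r^{s-1}$. As $u_k\le kh$, each ratio $u_k/w(d)$ is bounded. Lemma 5 therefore gives $u_k\le Cw(d)$, uniformly in $k$.

The function $w(d)$ is locally bounded in $\Omega$, and it is integrable there by Lemma 4. Hence $u=\lim u_k\le Cw(d)$ solves the equation in distributions. By (L1), it is continuous and solves the equation pointwise. Finally, $\liminf_{x\to\partial\Omega}u/h\ge k$ for every $k$, so $u$ solves (P).

### Step 5. The choice of $w$

If $w$ is a decreasing bijection of $(0,\infty)$ with inverse $\rho$, then
$$\int_0^rw=rw(r)+\int_{w(r)}^\infty\rho .\tag{7}$$

(a) Take $w=\omega$, whose inverse is $\phi^{1/s}$. Condition (3) reads $\int_0^r\omega\lesssim r\omega(r)$. By (7), this is equivalent to (I′). The resulting bound $u\lesssim\omega(d)$ is (B).

(b) Take $w_0(r)=f^{-1}(r^{-1-2s})$, whose inverse is $t\mapsto f(t)^{-1/(1+2s)}$. Condition (3) reads $\int_0^rw_0\lesssim1$. By (7), this is equivalent to (KO).

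This proves Theorem 1. ∎

## 4. Sharpness

This section is not needed for Theorem 1. It shows why the hypothesis of [2] must be changed.

**Lemma 6.** *Let $u\ge0$ on $\mathbb R^N$. In the part of $\Omega$ near $\partial\Omega$, suppose that $u$ is continuous and $Lu+f(u)\ge0$ pointwise. Let $q\ge0$ be nonincreasing, and suppose that $u\ge q(d)$ near $\partial\Omega$, either inside $\Omega$ or outside $\overline\Omega$. Then, for $x\in\Omega$ with $r=d(x)$ small,*
$$\frac1r\int_0^rq\lesssim u(x)+r^{2s}f(u(x)).\tag{8}$$

*Proof.* Take a smooth bump $\eta$ supported in $\overline B_{r/2}(x)$, with $0\le\eta\le1=\eta(x)$ and $|L\eta|\lesssim r^{-2s}$. Let $\lambda\in[0,u(x)]$ be the largest number with $\lambda\eta\le u$. At some $x_1\in\overline B_{r/2}(x)$ we have $u(x_1)=\lambda\eta(x_1)\le u(x)$. Therefore
$$\mathcal A\int\frac{(u-\lambda\eta)(y)}{|x_1-y|^{N+2s}}\,dy=-Lu(x_1)+\lambda L\eta(x_1)\le f(u(x))+Cr^{-2s}u(x).$$
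The integrand is nonnegative. Restricting the integral to $B_{2r}(x)$ gives
$$r^{-N}\int_{B_{2r}(x)}u\lesssim u(x)+r^{2s}f(u(x)).$$

The ball $B_{2r}(x)$ contains $B_r(z)$ for some $z\in\partial\Omega$. Near $z$, write $\partial\Omega$ as a graph $y_N=\gamma(y')$ with a uniform Lipschitz constant. For $t\le r$ and a small fixed $c$, consider the two sets
$$\{|y'-z'|<cr,\ \ 0<\pm(y_N-\gamma(y'))<t/2\}.$$
They lie in $B_r(z)\cap\{d<t\}$, one on each side of $\partial\Omega$, and each has measure $\gtrsim tr^{N-1}$. The layer-cake formula gives $\int_{B_{2r}(x)}u\gtrsim r^{N-1}\int_0^rq$, and (8) follows. ∎

**Lemma 7.** *Let $u$ be a solution of $Lu+f(u)=0$ in $\Omega$, with $u\gtrsim\omega(d)$ in $\Omega$ near $\partial\Omega$. Then (KO) holds. If also $u\lesssim\omega(d)$ there, then (I′) holds.*

*Proof.* For the second claim, apply (8) with $q=c\,\omega$. By (2), the right side is $\lesssim\omega(r)$. So $\int_0^r\omega\lesssim r\omega(r)$ for small $r$, which gives (I′) by (7).

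For the first claim, put
$$\ell(r)=\inf\{u(x):x\in\Omega,\ d(x)\le r\},\qquad J(r)=\int_0^r\ell .$$
The function $\ell$ is nonincreasing and positive for small $r$, and $u\ge\ell(d)$ in $\Omega$. By (2), $u\lesssim d^{2s}f(u)$ near $\partial\Omega$. So (8), with $q=\ell$, shows that $J$ is finite and that $f(u)\ge cJ(d)\,d^{-1-2s}$ near $\partial\Omega$.

Since $J(r)/r$ is nonincreasing, taking the infimum over $\{d\le r\}$ gives
$$f(\ell(r))\ge cJ(r)\,r^{-1-2s}=cJ(r)\,f(w_0(r))$$
for small $r$. Let $\theta=1/(1+m)$. When $cJ\le1$, (1) gives $f((cJ)^\theta w_0)\le cJf(w_0)\le f(\ell)$. Hence
$$w_0\le(cJ)^{-\theta}J'\qquad\text{a.e. near }0.$$
The right side is integrable near $0$ because $\theta<1$. By (7), (KO) holds. ∎

**Remark 8.** Suppose that $U\ge0$ on $\mathbb R^N$, and that $U=\omega(d)$ and $LU\ge-Cf(U)$ in $\Omega$ near $\partial\Omega$. Lemma 6, with $Cf$ in place of $f$, gives $\int_0^r\omega\lesssim r\omega(r)$ for small $r$. So the barrier inequality of [2] itself implies (I′).

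**Proof of Theorem 2.** Let $u$ solve (P). By Lemma 7, it suffices to show that $u\gtrsim\omega(d)$ near $\partial\Omega$.

Fix $x\in\Omega$ and $\Lambda\ge1$. Put $r=d(x)$ and $k=2\Lambda/h(x)$, and define on $\mathbb R^N$
$$v=kh-\Lambda-G[f_\Lambda(kh)].$$
By (5) and (L1), $v$ is continuous in $\Omega$. We have $v\le u$ outside $\Omega$, and $v\le kh\le u$ near $\partial\Omega$. Near any point where $v>u$ we have $kh>\Lambda$, so there $Lv=-f(kh)\le-f(v)$ pointwise.

Comparison gives $v\le u$. Using (5), (E′) and $h(x)^{1-p}\asymp r^{2s}$, we get
$$u(x)\ge\Lambda-C\Lambda^pE(\Lambda)\,h(x)^{1-p}\ge\Lambda-C'r^{2s}f(\Lambda).$$

Now take $\Lambda=\varepsilon\omega(r)$ with $0<\varepsilon<1$. By (1), $r^{2s}f(\Lambda)\lesssim\varepsilon^m\Lambda$. Fix $\varepsilon$, independently of $r$, so that $C'r^{2s}f(\Lambda)\le\Lambda/2$. For small $r$ we have $\Lambda\ge1$, and hence $u(x)\ge\varepsilon\omega(r)/2$. ∎

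**Proof of Corollary 3.** We have $1+2s\le tf'/f\le1+2s+\alpha$, so (A) holds. Since $1+2s<p$, both (E′) and (E) hold. For large $t$,
$$\phi(t)^{1/s}\asymp t^{-1}(\log t)^{-\alpha/(2s)},\qquad f(t)^{-1/(1+2s)}\asymp t^{-1}(\log t)^{-\alpha/(1+2s)}.$$
Thus (I) holds, and (KO) holds exactly when $\alpha>1+2s$. Also $\int_t^\infty\phi^{1/s}\asymp t\,\phi(t)^{1/s}\log t$, so (I′) fails. Apply Theorems 1(b) and 2. ∎

## 5. Exterior data

The second theorem of [2] concerns
$$Lu+f(u)=0\ \text{ in }\Omega,\qquad u=g\ \text{ outside }\Omega,\tag{9}$$
where $0\le g\in L^1(\mathbb R^N\setminus\Omega)$ and $\phi(g)\ge d^s$ near $\partial\Omega$. The last condition means $g\le\omega(d)$. That theorem claims that (A) and (I) give a solution satisfying (B) near $\partial\Omega$. It needs the same correction, and here the answer is complete.

**Theorem 9.** *Assume (A) and (I). Problem (9) has a solution for every such $g$ if and only if (KO) holds. It has a solution satisfying (B) for every such $g$ if and only if (I′) holds.*

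*Proof of sufficiency.* Let $w$ be admissible. Extend $g$ by zero to $\Omega$, and put $g_k=g\mathbf 1_{\{d\ge1/k\}}$. In $\Omega$, the function $-Lg_k$ is nonnegative and bounded. So $H_k=g_k+G[-Lg_k]$ satisfies $LH_k=0$ and $0\le H_k\le C_kG[1]$ in $\Omega$.

The fixed-point argument of Step 3, with $H_k$ in place of $kh$, gives $u_k$ solving the equation in $\Omega$ and equal to $g_k$ outside. In $\Omega$ we have $|u_k|\le C_k'G[1]$, which tends to zero at $\partial\Omega$. Comparison gives $0\le u_k\le u_{k+1}$.

By (3) and (2), $w\gtrsim\omega$ on $(0,D]$. Hence $g\le K_0w(d)+g_j$ a.e. for some fixed $K_0\ge2$ and $j$. Run the proof of Lemma 5 for $u_k$, assuming $K\ge K_0$. The only change is that the integral in (4) gains a term bounded by $j^{N+2s}\|g\|_{L^1}$. This term is $\lesssim KWr^{-2s}$, because $Wr^{-2s}\ge w(D)D^{-2s}$.

So $u_k\le Cw(d)$ in $\Omega$, uniformly in $k$. As in Step 4, the limit solves (9), once it is set equal to $g$ on the null set $\partial\Omega$. Choose $w$ as in Step 5.

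*Proof of necessity.* Take $g=\omega(d)\mathbf 1_{\{0<d<1\}}$ outside $\Omega$. It is integrable by (I), (7) and the strip bound in the proof of Lemma 4. Let $u$ solve (9). Lemma 6, applied on the exterior side, gives
$$\omega(r)\lesssim u(x)+r^{2s}f(u(x))\qquad\text{for }x\in\Omega\text{ with }r=d(x)\text{ small}.$$
If $u(x)\le\omega(r)$, the right side is $\lesssim u(x)$ by (2). So in either case $u(x)\gtrsim\omega(r)$, and Lemma 7 applies. ∎
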